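# A Short Proof of Max-Min Fairness and Pareto Optimality for Distributed Rate Allocation with Group Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the distributed rate allocation algorithm of Tajer, Prasad and Wang for cognitive radio networks whose receivers use unconstrained group decoders. Their main theorem states that (1) the iterates increase and converge, (2) every iterate is weighted max-min optimal, and (3) the output is Pareto optimal. We give a short, self-contained proof. A single chain of inequalities yields the monotonicity and both optimality properties, and submodularity is the only property of the channel that is used. As in the original proof, the output is a rate vector that a further iteration leaves unchanged. A three-user example shows that the third property becomes false if the output is taken to be an arbitrary limit of the iterates. A bounded number of restarts restores it.

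## 1 Introduction

In a cognitive radio network, secondary users share the spectrum with one another as well as with the licensed users. Once their beamformers are fixed, they form a Gaussian interference channel. A receiver with an unconstrained group decoder (UGD) may decode any group of users that includes its own, treating the others as noise. The set of decodable rate vectors is then a union of polyhedra and is in general not convex. Nevertheless, [1] allocates rates by a simple distributed iteration: each receiver recommends an increment for each user, and each user accepts the smallest recommendation it gets. The main theorem on this iteration, [1, Theorem 3], asserts convergence, weighted max-min optimality and Pareto optimality.

Our goal is a simpler proof of that theorem. The only proof known to us is the one in [1, Appendix E]. It imports two results from other papers: the optimality of one receiver's recommendations [1, Theorem 2], and the ordering of the values that the receiver computes. Pareto optimality then needs a separate argument. This splits the users into three classes, removes two of them by suppression and cancellation, and excludes the remaining decoding groups by a case analysis.

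We replace the optimality theorem and the Pareto argument by one statement. If every user gains at least a receiver's smallest weighted recommendation, and that receiver can still decode, then the users who were given the smallest recommendation gain exactly that much. The proof is the chain of inequalities (9). It has no cases, and no external result is used.

The tools come from earlier work. The computation at each receiver is the decomposition that gives Fujishige's lexicographically optimal base [2], which [3, 4] apply to polymatroid rate regions. Our Lemma 1 is a standard property of this decomposition, and we include its proof. In [5], submodularity is used to compare a decodable group with a minimizing set in order to identify the undecodable users. The middle step of (9) uses the same idea. Other related works treat max-min fairness under successive cancellation [6] and rate allocation under successive group decoding [7, 8]. Our contribution is to obtain the whole theorem from the equality case of one such comparison, and to settle what happens in the limit.

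Section 2 gives the model and Section 3 the algorithms. Section 4 states the theorem and the two lemmas behind it. Section 5, which the theorem does not depend on, treats runs that never stop, and Section 6 concludes. The complete proof of the theorem is in Appendices A–C.

## 2 System Model

Let $\mathcal K=\{1,\dots,M\}$ index the secondary transmitter-receiver pairs. Receiver $i$ sees transmitter $j$ through a scalar $h_{i,j}$ that includes the beamformer. The symbols have unit power, and noise plus primary interference is normalized to unit variance. For $S\subseteq\mathcal K$ and a vector $\boldsymbol v$ we write $v(S)=\sum_{j\in S}v_j$. Vector inequalities are componentwise and logarithms are to base 2. Define

$$f_i(S)\triangleq\log\Big(1+\sum_{j\in S}|h_{i,j}|^2\Big).$$

Since $(a+u)(a+v)\ge a(a+u+v)$ for $u,v\ge0$, this function is submodular:

$$f_i(S)+f_i(T)\ge f_i(S\cup T)+f_i(S\cap T).\tag{1}$$

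A rate vector $\boldsymbol R\succeq\boldsymbol 0$ is *decodable at receiver $i$* if there is a *noise set* $N\subseteq\mathcal K\setminus\{i\}$ such that

$$R(A)\le f_i(N\cup A)-f_i(N)\qquad\text{for all }A\subseteq\mathcal K\setminus N.\tag{2}$$

It is *decodable* if it is decodable at every receiver. This is condition (27)–(28) of [1], with $\mathcal K\setminus N$ as the jointly decoded group.

## 3 Problem Statement

We are given positive weights $\boldsymbol\rho$ and a decodable vector $\boldsymbol R^{\min}$. We seek a decodable $\boldsymbol R\succeq\boldsymbol R^{\min}$ that maximizes $\min_k(R_k-R_k^{\min})/\rho_k$. It should also be *Pareto optimal*, meaning that the only decodable $\tilde{\boldsymbol R}\succeq\boldsymbol R$ is $\boldsymbol R$ itself. The following are Algorithms 3 and 4 of [1] in our notation.

---

**Algorithm 1** - Recommendations of receiver $i$ at the rates $\boldsymbol R$

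1. Set $G_0=\emptyset$.
2. For $l=1,2,\dots$, until $G_l=\mathcal K$, compute
$$\delta_l=\min_{\emptyset\ne B\subseteq\mathcal K\setminus G_{l-1}}\frac{f_i(G_{l-1}\cup B)-f_i(G_{l-1})-R(B)}{\rho(B)}.\tag{3}$$
Let the block $B_l$ be a minimizer, chosen to omit $i$ whenever some minimizer does. Set $G_l=G_{l-1}\cup B_l$.
3. Let $B_m$ be the block containing $i$. For $k\in B_l$, output $r^i_k=+\infty$ if $l<m$, and $r^i_k=\delta_l\rho_k$ if $l\ge m$.

---

**Algorithm 2** - Distributed rate allocation

1. Set $\boldsymbol R^{(0)}=\boldsymbol R^{\min}$.
2. For $q=0,1,\dots$, run Algorithm 1 at $\boldsymbol R^{(q)}$ at every receiver, and set $R^{(q+1)}_k=R^{(q)}_k+\min_i r^i_k$.
3. On convergence, output the rate vector $\boldsymbol R^*$.

---

Call a vector *stationary* if an iteration started from it leaves it unchanged. Convergence in step 3 means arrival at a stationary vector $\boldsymbol R^*$, either after finitely many iterations or in the limit. This is the meaning used in [1, Appendix E], where the argument starts from the smallest recommendation at $\boldsymbol R^*$ being zero. Limits that are not stationary are treated in Section 5.

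## 4 Distributed Weighted Max-Min Fair Rate Allocation

### 4.1 A Single Receiver

Fix a receiver $i$ and a run of Algorithm 1 at $\boldsymbol R$. Put $b_k=\delta_l\rho_k$ for $k\in B_l$, for every $l$. Thus $\boldsymbol b$ agrees with $\boldsymbol r^i$ outside $G_{m-1}$. Define the slack

$$g(S)\triangleq f_i(S)-R(S)-b(S).$$

By (3), $g(G_{l-1}\cup B)\ge g(G_{l-1})$ for $B\subseteq B_l$, with equality for $B=B_l$. Since $g(\emptyset)=0$, we get

$$g(G_l)=0,\qquad g(G_{l-1}\cup B)\ge0\quad\text{for }B\subseteq B_l.\tag{4}$$

The function $g$ is submodular and vanishes on each $G_l$, so

$$g(S)\ge g(S\cup G_l)+g(S\cap G_l)\qquad\text{for all }S\text{ and }l.\tag{5}$$

Finally, condition (2) for the rate vector $\boldsymbol R+\boldsymbol x$ reads

$$x(A)-b(A)\le g(N\cup A)-g(N)\qquad\text{for all }A\subseteq\mathcal K\setminus N.\tag{6}$$

**Lemma 1** *The values $\delta_l$ are non-decreasing in $l$, and $g(S)\ge0$ for every $S$.*

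*Proof:* See Appendix A. ∎

The smallest weighted recommendation of receiver $i$ is therefore

$$\theta_i\triangleq\min_k\frac{r^i_k}{\rho_k}=\delta_m=\frac{r^i_i}{\rho_i}.$$

The next lemma says that the recommendations are safe, and that the smallest ones cannot be exceeded without another user falling below that level.

**Lemma 2** *Let $\boldsymbol x\succeq\boldsymbol 0$.*

*(a) If $\boldsymbol x\preceq\boldsymbol r^i$, then $\boldsymbol R+\boldsymbol x$ is decodable at receiver $i$.*

*(b) If $\boldsymbol x\succeq\theta_i\boldsymbol\rho$ and $\boldsymbol R+\boldsymbol x$ is decodable at receiver $i$, then $x_k=\theta_i\rho_k$ for every $k$ with $r^i_k=\theta_i\rho_k$.*

*Proof:* See Appendix B. ∎

Part (b) with $k=i$ rules out $x_k>\theta_i\rho_k$ holding for all $k$. Hence, for $\boldsymbol x\succeq\boldsymbol 0$,

$$\boldsymbol R+\boldsymbol x\text{ decodable at receiver }i\quad\Longrightarrow\quad\min_k\frac{x_k}{\rho_k}\le\theta_i.\tag{7}$$

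Part (a) and (7) together recover [1, Theorem 2].

### 4.2 The Network

**Theorem 1** ([1, Theorem 3]) *For any decodable $\boldsymbol R^{\min}$ and any positive weights, Algorithm 2 has the following properties.*

1. *The iterates are decodable, satisfy $\boldsymbol R^{(q+1)}\succeq\boldsymbol R^{(q)}$, and converge to a decodable vector.*

2. *For every decodable $\tilde{\boldsymbol R}\succeq\boldsymbol R^{\min}$ and every $q\ge1$,*
$$\min_k\frac{R^{(q)}_k-R^{\min}_k}{\rho_k}\ \ge\ \min_k\frac{\tilde R_k-R^{\min}_k}{\rho_k}.\tag{8}$$

3. *The output $\boldsymbol R^*$ is Pareto optimal. In fact, a decodable vector is Pareto optimal if and only if it is stationary.*

*Proof:* See Appendix C. ∎

The proof uses only (1) and $f_i(\emptyset)=0$. It therefore also covers multi-antenna receivers, and memoryless channels with independent inputs, for which $f_i(S)=I(X_S;Y_i\mid X_{\mathcal K\setminus S})$.

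## 5 Runs That Do Not Stop

Suppose that, at the limit of a run, every minimization (3) has a unique minimizer. Then the blocks are constant nearby and the update is continuous there. The limit is thus stationary, and so Pareto optimal. With ties at the limit this can fail, as we now show.

Take $M=3$, $\boldsymbol\rho=(1,1,1)$ and

$$\big[\,|h_{i,j}|^2\,\big]=\begin{bmatrix}2&1&0\\3&4&0\\3&0&4\end{bmatrix}.$$

The vector $(1,2,2)$ is decodable, with noise sets $\{2,3\}$, $\{3\}$ and $\{2\}$ at receivers 1, 2 and 3. Hence $\boldsymbol R=(1,1-s,2)$ is decodable for $0<s<1$. At this $\boldsymbol R$, the first block of each receiver consists of the user that it does not hear. The ratios in the second step of (3) are as follows.

| Receiver | Remaining users | Ratios of the singletons | Ratio of the pair | $\boldsymbol r^i$ |
|---|---|---|---|---|
| 1 | 1, 2 | $\log3-1,\ \ s$ | $\frac s2$ | $(\frac s2,\frac s2,\infty)$ |
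| 2 | 1, 2 | $1,\ \ \log5-1+s$ | $\frac{1+s}2$ | $(\frac{1+s}2,\frac{1+s}2,\infty)$ |
| 3 | 1, 3 | $1,\ \ \log5-2$ | $0$ | $(0,\infty,0)$ |

In each row the pair is the unique minimizer, so one iteration replaces $s$ by $s/2$. Starting from $\boldsymbol R^{\min}=(1,\frac12,2)$ gives

$$\boldsymbol R^{(q)}=(1,\ 1-2^{-q-1},\ 2)\ \longrightarrow\ (1,1,2).$$

This limit is dominated by the decodable vector $(1,2,2)$. Property 3 therefore cannot be extended to arbitrary limits. It is enough, however, to restart the algorithm from its limit a bounded number of times.

**Theorem 2** *Let $\boldsymbol L^1$ be the limit of a run from $\boldsymbol R^{\min}$, and let $\boldsymbol L^{n+1}$ be the limit of a run from $\boldsymbol L^n$. For some $n\le M^2+1$, the vector $\boldsymbol L^n$ is stationary. It is then Pareto optimal and satisfies (8) in place of $\boldsymbol R^{(q)}$.*

*Proof:* See Appendix D. ∎

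## 6 Conclusions

We gave a self-contained proof of the rate allocation theorem of [1]. Monotonicity, max-min optimality and Pareto optimality all follow from one statement about a single receiver, which holds for arbitrary submodular rate functions. Among decodable vectors, the Pareto optimal ones are exactly the stationary ones. A run that never stops can converge to a vector that is not stationary, and at most $M^2$ restarts then reach one that is.

## A Proof of Lemma 1

The set $B_l\cup B_{l+1}$ is a candidate at step $l$ of (3). Its ratio is the average of $\delta_l$ and $\delta_{l+1}$ with the positive weights $\rho(B_l)$ and $\rho(B_{l+1})$. This average is at least $\delta_l$, so $\delta_{l+1}\ge\delta_l$.

Next we show by induction on $l$ that $g\ge0$ on the subsets of $G_l$, starting from $g(\emptyset)=0$. For $S\subseteq G_l$, (5) gives $g(S)\ge g(S\cup G_{l-1})+g(S\cap G_{l-1})$. The first term is non-negative by (4), and the second by induction.

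## B Proof of Lemma 2

Write $G=G_{m-1}$, and note that $i\notin G$.

(a) Take $N=G$ in (6). The left side is at most $0$, because $\boldsymbol b=\boldsymbol r^i$ outside $G$. The right side is $g(G\cup A)\ge0$.

(b) Let $H=\{k:b_k\le\theta_i\rho_k\}$. By Lemma 1, $H$ is one of the sets $G_l$, and $H\setminus G$ is the set of users with $r^i_k=\theta_i\rho_k$. Let $N$ be a noise set for $\boldsymbol R+\boldsymbol x$ at receiver $i$. Then

$$\begin{aligned}
0&\le x(H\setminus N)-b(H\setminus N)&&\text{since }x_k\ge\theta_i\rho_k\ge b_k\text{ on }H\\
&\le g(N\cup H)-g(N)&&\text{by (6)}\\
&\le -g(N\cap H)&&\text{by (5)}\\
&\le -g\big((N\cap H)\cup G\big)\ \le\ 0&&\text{by (5) and }g\ge0.
\end{aligned}\tag{9}$$

Thus every term is zero. With $C=(N\cap H)\setminus G$, the last term gives

$$0=g(G\cup C)-g(G)=f_i(G\cup C)-f_i(G)-R(C)-\theta_i\rho(C).$$

If $C$ were non-empty, it would be a minimizer at step $m$ that omits $i$, and the algorithm would not have chosen $B_m\ni i$. Hence $C=\emptyset$, that is, $H\setminus G\subseteq H\setminus N$. Equality in the first line of (9) now gives $x_k=\theta_i\rho_k$ on $H\setminus G$.

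## C Proof of Theorem 1

**Claim 1:**

Suppose $\boldsymbol R^{(q)}$ is decodable. By (7) with $\boldsymbol x=\boldsymbol 0$, every $\theta_i\ge0$. So the increments $\min_i r^i_k$ are non-negative, and they are finite because $r^k_k$ is. The increment vector is at most $\boldsymbol r^i$ for each $i$, so $\boldsymbol R^{(q+1)}$ is decodable by Lemma 2(a).

The decodable vectors form a finite union of closed polyhedra. This set is bounded, since (2) with $A=\{i\}$ and (1) give $R_i\le f_i(\{i\})$. The non-decreasing sequence therefore converges in it.

**Claim 2:**

Take the recommendations made at $\boldsymbol R^{\min}$. By (7) with $\boldsymbol x=\tilde{\boldsymbol R}-\boldsymbol R^{\min}$,

$$\min_k\frac{\tilde R_k-R^{\min}_k}{\rho_k}\ \le\ \min_i\theta_i\ =\ \min_k\frac{R^{(1)}_k-R^{\min}_k}{\rho_k}.$$

Since $\boldsymbol R^{(q)}\succeq\boldsymbol R^{(1)}$, (8) follows.

**Claim 3:**

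Let $\boldsymbol R^*$ be decodable and stationary, and let $\boldsymbol R^*+\boldsymbol x$ be decodable with $\boldsymbol x\succeq\boldsymbol 0$. For each user $k$, some receiver $i$ recommends $r^i_k=0$. As $\theta_i\ge0$, this forces $\theta_i=0$, and Lemma 2(b) gives $x_k=0$. Hence $\boldsymbol x=\boldsymbol 0$. Conversely, a Pareto optimal vector is stationary by Claim 1.

## D Proof of Theorem 2

Call a pair $(i,k)$ *critical* at $\boldsymbol L$ if the set function $f_i(S)-L(S)$ has a minimizer containing $k$ and a minimizer omitting $k$.

First, at the limit $\boldsymbol L$ of a run, every user $k$ has a critical pair $(i,k)$. Indeed, the increments of user $k$ tend to zero. Pass to a subsequence of iterations in which they come from one receiver $i$ with one fixed list of blocks, and let $k\in B_l$. Along it $\boldsymbol b$ and $g$ converge, being affine in the rates, and $\delta_l\to0$. In the limit,

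$$f_i(S)-L(S)=g(S)+b(S).$$

By Lemma 1 and (4), $g\ge0$ and $g(G_{l-1})=g(G_l)=0$. Also $\boldsymbol b$ is non-positive on $G_{l-1}$, zero on $B_l$ and non-negative elsewhere. So $G_{l-1}$ and $G_l$ are both minimizers.

Second, if $(i,k)$ is critical at both $\boldsymbol L$ and $\boldsymbol L'\succeq\boldsymbol L$, then $L'_k=L_k$. To see this, take a minimizer $H\ni k$ for $\boldsymbol L$ and a minimizer $N\not\ni k$ for $\boldsymbol L'$. Minimality and (1) give

$$L'(H\setminus N)\le f_i(N\cup H)-f_i(N)\le f_i(H)-f_i(N\cap H)\le L(H\setminus N),$$

so the two vectors agree on $H\setminus N$, which contains $k$.

Now for each $n$ with $\boldsymbol L^{n+1}\ne\boldsymbol L^n$, choose a user $k$ whose rate increases and a pair $(i,k)$ that is critical at $\boldsymbol L^n$. This pair is not critical at any later limit, so there are at most $M^2$ such $n$. Hence $\boldsymbol L^{n+1}=\boldsymbol L^n$ for some $n\le M^2+1$, and $\boldsymbol L^n$ is stationary by monotonicity. It is decodable and dominates $\boldsymbol R^{(1)}$, so Theorem 1 gives the remaining assertions.
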